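\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\maj}{\mathrm{maj}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\err}{err}

\title{\textbf{Motivated Reasoning and the Limits of Collective Wisdom}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a society of motivated reasoners be organized so that it reaches the right decision? We answer this question for the Condorcet jury problem when the quality of the evidence is uncertain, allowing every institution that does not use transfers. Some institution aggregates information if and only if the agents' belief distortions lie in an explicit convex set. Throughout the interior of that set, a majority vote does so at the Bayesian rate. Outside it, we determine the smallest attainable limiting error. Under a regularity condition, partisan motives fall outside the set however weak they are. If agents put weight $w$ on believing that their favored alternative is right, no voting rule, deliberation protocol or mediator makes any number of them more accurate than on the order of $1/w^2$ Bayesian jurors. A weak motive to believe one's own signal is harmless.
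\end{abstract}

\section{Introduction}

We ask when the private information of motivated reasoners can be aggregated into a correct collective decision. For Bayesian voters with a common interest, the answer is well understood. \citet{mclennan} observed that an optimal strategy profile is an equilibrium, so incentives impose no cost, and \citet{bbs} characterized the environments in which aggregation by voting is feasible. \citet{apz} introduce a model of motivated reasoning to which McLennan's argument does not apply. They show that the jury theorem nevertheless survives when there are two signals of known accuracy and each voter wants to believe her own signal. This leaves open whether motivated reasoning is harmless in general, and whether a better institution could undo any harm that it does.

We settle both questions for juries that do not know how good their evidence is. The simplest case goes back to \citet{laplace}. The states $A$ and $B$ are equally likely. Each juror sees a signal $a$ or $b$ that matches the state with a common probability, and that probability is uniform on $[\frac12,1]$. A majority of $N$ Bayesian jurors errs with probability of order $N^{-1/2}$. Now let every juror put weight $w\in(0,1)$ on the wish that the state be $A$, in the sense of \citet{apz}. We show that for every $N$, every equilibrium of every institution errs with probability at least
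\[
\frac{w(1-w)}{3+6w-w^2},
\]
and that this bound is sharp as $N\to\infty$. At $w=0.1$, a population of any size, organized in any way, does worse than 253 Bayesian jurors. Yet every juror wants the correct verdict, and the signals of a large jury identify it.

The reason is as follows. In an accurate institution, an individual has influence mainly when the evidence is nearly worthless. In those cases her signal says almost nothing about the state, so what drives her choice is the distortion in her belief. A juror who wishes for $A$ distorts her odds more after bad news than after good news. Conditional on having influence, she is therefore \emph{more} eager for $A$ after seeing $b$ than after seeing $a$. To get her to respond to her signal in the right direction, an institution must give her influence in clearer cases, and that produces mistakes.

Our main result, Theorem \ref{thm:main}, covers any finite set of signals, any Lipschitz positive prior over signal distributions, and any pattern of motives about which alternative is right. It gives a necessary and sufficient condition for some institution to aggregate information. It also restores McLennan's conclusion in a new form: apart from a null set of distortions, majority rule aggregates information whenever any institution can. Theorem \ref{thm:value} gives the exact limiting error of the best institution. Theorem \ref{thm:finite} shows that when motives are weak, majority rule is within a constant factor of the best institution at every population size, and that one covariance determines the order of the error.

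Several earlier papers find failures of particular voting games. \citet{mandler} shows that uncertain signal quality can create non-aggregating equilibria among Bayesian voters. \citet{fp} and \citet{bhattacharya} obtain failures from uncertain or conflicting preferences, and \citet{ellis} from ambiguity aversion. Our impossibility result holds for all equilibria of all institutions, among agents with identical payoffs. It contrasts with \citet{gmp}, where a mechanism extracts nearly all of the information of many biased experts. The idea that motives do their damage by making voters less sensitive to evidence appears in the accountability model of \citet{lst}.

The closest work on optimal institutions is by \citet{kw} and \citet{bqss}. The former solve the design problem for a finite biased jury with two signals of known accuracy, using Lagrangian methods as we do. The latter pass to a large-population limit of the incentive constraints, as we also do, and find a loss that does not vanish. Their loss arises when senders disagree with a receiver and a fixed amount of information is divided ever more finely. Ours arises even though information accumulates without bound and all agents agree on the right decision in every state.

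\section{Motivated Reasoning}

There is a state $\theta\in\{A,B\}$, and an agent observes a signal $s$ from a finite set $S$. Let $P_s$ be her Bayesian posterior over all uncertain variables, and let $p_s=P_s(\theta=A)\in(0,1)$. Following \citet{apz}, an agent with motivating event $Z_s\in\{A,B\}$ and weight $w_s\in[0,1)$ acts on the belief
\[
\hat P_s=w_s\,P_s(\,\cdot\mid\theta=Z_s)+(1-w_s)\,P_s .
\]
As in their voting model, she forms this belief on seeing her signal and then maximizes expected utility under it. Privately known motives can be included by making them part of the signal.

The density of $\hat P_s$ with respect to $P_s$ takes one value $h^A_s$ in state $A$ and one value $h_s^B$ in state $B$. We call $\ell_s=(h^A_s-h^B_s)/(h^A_s+h^B_s)\in(-1,1)$ the agent's \emph{slant}. Explicitly,
\begin{equation}\label{eq:slant}
\ell_s=\frac{w_s}{w_s+2(1-w_s)p_s}\ \text{ if }Z_s=A,\qquad
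\ell_s=\frac{-w_s}{w_s+2(1-w_s)(1-p_s)}\ \text{ if }Z_s=B .
\end{equation}
The agent earns $1$ if the collective decision matches the state and $0$ otherwise. Let $u=1$ in state $A$ and $u=-1$ in state $B$. If $\phi$ is the (random) probability that $A$ is chosen, then up to a positive affine transformation her subjective payoff is
\begin{equation}\label{eq:payoff}
\E_{P_s}\big[(u+\ell_s)\,\phi\big].
\end{equation}
Our theorems allow any $\ell\in(-1,1)^S$. They therefore apply to every updating rule that distorts the probability of the state while leaving beliefs conditional on the state intact. Bayesian agents have $\ell=0$.

\section{The Jury Problem with Uncertain Evidence}\label{sec:jury}

\subsection{Model}

Nature draws a signal distribution $q$ from the simplex $\Delta=\Delta(S)$ according to a Lipschitz, strictly positive density $\pi$. The $N$ agents receive independent signals with law $q$, and nobody observes $q$. Each signal has a score $\sigma^*_s\in[0,1]$, and the state is $A$ when the mean score exceeds a threshold $\kappa\in(0,1)$:
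\[
\theta=A\iff v\cdot q>0,\qquad\text{where } v_s=\sigma^*_s-\kappa .
\]
We normalize the largest score to $1$ and the smallest to $0$. Linear separation of this kind is the condition that \citet{bbs} identify for voting to be capable of aggregating information at all. Laplace's jury has $S=\{a,b\}$, $\sigma^*=(1,0)$, $\kappa=\frac12$ and $\pi$ uniform.

An \emph{institution} gives each agent a set of plans and maps each profile of plans to a probability of choosing $A$. This covers weighted and sequential voting, abstention, lotteries, deliberation and mediation. An \emph{equilibrium} assigns to each agent and signal a possibly random plan that maximizes \eqref{eq:payoff} given the behavior of the others. It need not be symmetric. Let $L_N$ be the infimum, over all institutions and all equilibria, of the true probability of a wrong decision. We say that information can be aggregated if $L_N\to0$.

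By \emph{majority rule} we mean a simultaneous vote in which $A$ wins if it receives more than $\kappa N$ votes. This is simple majority when $\kappa=\frac12$ and a qualified majority otherwise. A symmetric strategy is a vector $\sigma\in[0,1]^S$ of probabilities of voting for $A$, and we call $\sigma^*$ \emph{sincere voting}. Let $L_N^{\maj}\ge L_N$ be the smallest error among symmetric equilibria of majority rule.

\subsection{Equilibrium Analysis}

Call $H=\{x\in\Delta:v\cdot x=0\}$ the set of \emph{toss-ups}. Let $m>0$ be the density of $v\cdot q$ at zero. Let $\mu$ be the law on $H$ with density proportional to $\pi$, and put $\bar x=\E_\mu[x]$. For $\delta\in\mathbb R^S$ define
\[
U(\delta)=\sum_s\ell_s\bar x_s\delta_s-\E_\mu|\delta\cdot x| .
\]
Think of $\delta$ as a small departure from sincere voting. The first term is the gain that agents perceive because of their slants. The second is the cost of the near toss-ups that are now decided wrongly. Set
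\[
\Lambda(\ell)=\max_{\sigma\in[0,1]^S}U(\sigma-\sigma^*)\ge0,\qquad
\mathcal C=\{\ell\in(-1,1)^S:\Lambda(\ell)=0\}.
\]
The set $\mathcal C$ is convex, since it is cut out by inequalities that are linear in $\ell$. Below, $c$ and $C$ denote positive constants that depend only on the environment $(S,\pi,\sigma^*,\kappa)$.

\begin{theorem}\label{thm:main}~
\begin{enumerate}
\item[(i)] For all $\ell$ and $N$, $\;L_N\ge c\,\big(\Lambda(\ell)+N^{-1/2}\big)$.
\item[(ii)] Information can be aggregated if and only if $\ell\in\mathcal C$.
\item[(iii)] If $\ell$ is in the interior of $\mathcal C$, then $L^{\maj}_N=\Theta(N^{-1/2})$.
\end{enumerate}
\end{theorem}

The boundary of a convex set has measure zero. So for almost every $\ell$, either a one-round vote attains the Bayesian rate of convergence, or no institution aggregates information at all.

We can also say exactly how well the best institution does. Let $e_s$ be the unit vectors of $\mathbb R^S$, and write $z^-=\max(-z,0)$. For nonnegative weights $\lambda=(\lambda_{st})_{s\ne t}$, define
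\[
\delta^\lambda_s=\sum_{t}\lambda_{st}(v_t-v_s),\qquad
V^\lambda(q)=\pi(q)\sum_{s,t}\lambda_{st}\,q_s\,\big(u(q)+\ell_s\big)(e_t-e_s).
\]
The divergence of $V^\lambda$ is taken within the simplex, separately on each side of $H$.

\begin{theorem}\label{thm:value}
For every $\ell$,
\[
\inf_N L_N=\lim_{N\to\infty}L_N=\max_{\lambda\ge0}J(\lambda),\qquad
J(\lambda)=m\,U(\delta^\lambda)-\int_\Delta\big(\pi+u\dv V^\lambda\big)^-dq .
\]
\end{theorem}

The search over all institutions thus reduces to a concave program in $|S|(|S|-1)$ variables. Behind this is a constraint that no designer can relax. The agents' influences on the decision must add up to the derivative, with respect to $q$, of the probability that $A$ is chosen. The Bayesian payoff from influence, and the slant, then enter the incentive constraints only through this derivative.

\subsection{Finite Population Analysis}

When motives are weak, the relevant information about $\ell$ is the single number
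\[
\Gamma(\ell)=\sum_s\bar x_s\,v_s\,\ell_s .
\]
Since $v\cdot\bar x=0$, this is the covariance, in a toss-up, between an agent's score and her slant. It is positive if agents overreact to evidence on average and negative if they underreact. The choice $\sigma=\kappa\one$ shows that $\Lambda\ge-\Gamma$ for every $\ell$.

\begin{theorem}\label{thm:finite}
There is $\ell_0>0$, depending only on the environment, such that for all $|\ell|\le\ell_0$ and all $N$,
\[
c\,\big(\Gamma(\ell)^-+N^{-1/2}\big)\le L_N\le L^{\maj}_N\le C\,\big(\Gamma(\ell)^-+N^{-1/2}\big).
\]
\end{theorem}

For weak motives there is thus no exceptional set. Majority rule aggregates information if $\Gamma\ge0$, and nothing does if $\Gamma<0$. Bayesian agents sit exactly on the boundary between the two cases.

\section{Partisan and Confirmatory Motives}\label{sec:motives}

\subsection{Two Kinds of Motives}

Call the environment \emph{regular} if $\sgn(p_s-\Pr[\theta=A])=\sgn v_s$ for every $s$. That is, the signals that score above the threshold are the ones that make $A$ more likely. Every environment with two signals is regular, and so is every environment with a uniform prior (see the appendix).

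Motives are \emph{partisan} if $S$ is divided into camps such that $Z_s$ and $w_s$ are constant within each camp, and $\sum_s\bar x_sv_s=0$ over each camp. The last condition says that in toss-ups each camp's evidence is balanced on average. It is automatic when everyone shares one motive. It also holds, by symmetry, when the prior is uniform and the camps are copies of one set of scored signals.

\begin{proposition}\label{prop:partisan}
Suppose that the environment is regular, motives are partisan, and $w_sv_s\ne0$ for some $s$. Then $\Gamma<0$, so no institution aggregates information. If all camps have the same small weight $w$, then $L_N$ and $L_N^{\maj}$ are both of order $w+N^{-1/2}$, uniformly in $w$ and $N$.
\end{proposition}

Opposing camps do not cancel out. Both expressions in \eqref{eq:slant} decrease in $p_s$, so partisans of either side underreact.

The form of the distortion matters here. Suppose instead that a common wish for $A$ is traded off against KL divergence, as in \citet{little}. This multiplies the odds of $A$ by the same factor after every signal. The slant is then constant, and constant slants belong to $\mathcal C$. The two leading measures of dissonance therefore give opposite answers to whether a crowd of wishful thinkers can be wise.

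Motives are \emph{confirmatory}, as in \citet{apz}, if each agent puts weight $w\in(0,1)$ on the state that her signal makes more likely, and has no motive if her signal is neutral.

\begin{proposition}\label{prop:confirm}
Suppose that the environment is regular and motives are confirmatory.
\begin{enumerate}
\item[(i)] If $w$ is small, then $L^{\maj}_N=\Theta(N^{-1/2})$.
\item[(ii)] If all scores are $0$ or $1$, the same holds for every $w$.
\item[(iii)] If $0<\sigma^*_t<\kappa<\sigma^*_s<1$ for some $s$ and $t$, then for $w$ close to $1$ no institution aggregates information.
\end{enumerate}
\end{proposition}

\subsection{Two Signals}

We now return to the example in the introduction.

\begin{proposition}\label{prop:laplace}
In Laplace's jury, let every agent have motivating event $A$ and weight $w\in(0,1)$. Then
\[
\inf_NL_N=\lim_{N\to\infty}L_N=\frac{w(1-w)}{3+6w-w^2}.
\]
As $w\to0$, both this value and $\limsup_NL_N^{\maj}$ equal $w/3+O(w^2)$.
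\end{proposition}

Simple majority rule is therefore optimal to first order in $w$, including the constant.

Our results on general institutions use a prior with full support. The failure of voting needs much less. Suppose now that $q=\Pr[s=a]$ takes finitely many values in $(0,1)$. Let $q^+$ be its smallest value in state $A$, and let $q^-<q^+$ be its largest value in state $B$. Write $\rho_s=(1+\ell_s)/(1-\ell_s)$. A \emph{quota rule} chooses $A$ if it receives at least $k$ votes, for some $k\in\{1,\dots,N\}$.

\begin{proposition}\label{prop:finitestates}
If
\[
\frac{\rho_b}{\rho_a}>\frac{q^+(1-q^-)}{q^-(1-q^+)},
\]
then the error is bounded away from zero over all $N$, all quota rules and all symmetric equilibria.
\end{proposition}

For example, let the states be equally likely, and let the accuracy be $0.75$ with probability $0.99$ and $0.51$ otherwise. If everyone wishes for $A$ with weight $0.1$, the left side exceeds $1.25$ and the right side is below $1.09$. A one percent chance of a hard case is enough to overturn the jury theorem.

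\section{Conclusion}

When the quality of evidence is uncertain, the effect of motivated reasoning depends on how distortions covary with evidence. Mild overreaction leaves the jury theorem intact. Any underreaction, including the kind that partisan motives produce, caps the accuracy of every institution. Better design rarely changes whether information aggregates, because majority rule almost always succeeds when anything does.

As in \citet{mclennan}, our positive results concern the best equilibrium. We have not determined whether majority rule succeeds on the whole boundary of $\mathcal C$ when motives are strong. Nor do we treat transfers, more than two alternatives, or agents who distort their beliefs afresh as deliberation proceeds.

\appendix
\section*{Appendix}

\section{Results from Section \ref{sec:jury}}

Throughout, $|\cdot|$ is the Euclidean norm and $\one_A$ is the indicator of $\{v\cdot q>0\}$. Fix signals $s^+$ and $s^-$ with scores $1$ and $0$, and let $d=e_{s^+}-e_{s^-}$, so that $v\cdot d=1$. Each $q$ is uniquely $x+yd$, with $x$ in the affine hull of $H$ and $y=v\cdot q$. Normalize $dx$ so that $dq=dx\,dy$. Then $m\,d\mu=\pi\,dx$ on $H$. When $|S|=2$, the set $H$ and the facets of $\Delta$ are points, and integrals over them are evaluations.

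We prove Theorem \ref{thm:value} before Theorem \ref{thm:main}, which uses it.

\subsection{Incentive Constraints}

For $Q\in C^1(\Delta)$ and $s\ne t$, define
\[
I_{st}(Q)=\int_\Delta\pi\,q_s\,(u+\ell_s)\,(e_s-e_t)\cdot\nabla Q\,dq .
\]
For any $Q:\Delta\to[0,1]$, let $\err(Q)=\int\pi|Q-\one_A|\,dq$. An outcome rule $\phi:S^N\to[0,1]$ induces the polynomial $Q_\phi(q)=\sum\phi(s_1,\dots,s_N)\prod_nq_{s_n}$, and its error is $\err(Q_\phi)$.

\begin{lemma}\label{lem:ic}
If $\phi$ is the outcome rule of an equilibrium, then $I_{st}(Q_\phi)\ge0$ for all $s\ne t$. Conversely, every symmetric $\phi$ satisfying these inequalities is the outcome rule of an equilibrium.
\end{lemma}

\begin{proof}
Agent $n$ with signal $s$ can use the plan she would use with signal $t$. By \eqref{eq:payoff}, this is unprofitable if and only if
\[
\int\pi\,q_s(u+\ell_s)\,\E_q\big[\phi(s,s_{-n})-\phi(t,s_{-n})\big]\,dq\ge0 .
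\]
By the product rule, the inner expectations sum over $n$ to $(e_s-e_t)\cdot\nabla Q_\phi$. This is the Margulis--Russo formula \citep{russo}, and it proves the first claim. If $\phi$ is symmetric, the $N$ summands are equal. Truthful reporting is then an equilibrium of the institution that applies $\phi$ to the agents' reports.
\end{proof}

\begin{lemma}\label{lem:div}
Let $\mathbf n$ be the outward normal to $\partial\Delta$. For $\lambda\ge0$ and $Q\in C^1(\Delta)$,
\begin{align}
-\sum_{s,t}\lambda_{st}I_{st}(Q)={}&m\,\E_\mu\Big[\sum_s\ell_s\delta^\lambda_sx_s+(1-2Q(x))\,\delta^\lambda\cdot x\Big]\notag\\
&+\int_\Delta(\one_A-Q)\dv V^\lambda\,dq+\int_{\partial\Delta}(Q-\one_A)\,V^\lambda\cdot\mathbf n.\label{eq:div}
\end{align}
If $0\le Q\le1$, the last integrand is nonnegative.
\end{lemma}

\begin{proof}
The left side equals $\int V^\lambda\cdot\nabla Q\,dq$. Apply the divergence theorem to $(Q-1)V^\lambda$ on the polytope where $v\cdot q>0$, and to $QV^\lambda$ on the polytope where $v\cdot q<0$. Both fields are Lipschitz there. The $y$-component of $V^\lambda$ is $v\cdot V^\lambda$, and its limits on $H$ from the two sides are
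\[
F^\pm(x)=\pi(x)\Big(\sum_s\ell_s\delta_s^\lambda x_s\pm\delta^\lambda\cdot x\Big).
\]
So $H$ contributes $\int_H[(1-Q)F^++QF^-]\,dx$, which gives \eqref{eq:div}.

On the facet $q_t=0$, the $t$th coordinate of $V^\lambda$ is $\pi\sum_s\lambda_{st}q_s(u+\ell_s)$. Since $|\ell_s|<1$, this weakly has the sign of $u$. Thus $V^\lambda$ points inward in state $A$, where $Q-\one_A\le0$, and outward in state $B$, where $Q-\one_A\ge0$.
\end{proof}

Formula \eqref{eq:div} extends each $I_{st}$ to a linear functional on continuous functions that is continuous in the supremum norm. Let $\mathcal Q$ be the set of continuous maps from $\Delta$ to $[0,1]$.

\begin{lemma}\label{lem:slater}
Some $Q^0\in\mathcal Q$ has $I_{st}(Q^0)>0$ for all $s\ne t$.
\end{lemma}

\begin{proof}
No facet of $\Delta$ lies in $H$, because $v$ has at least two nonzero coordinates. For each $j\in S$, choose a smooth $\chi_j\ge0$ that vanishes near $H$ and is not identically zero on the facet $q_j=0$. Let $Q_n=\sum_ju\chi_je^{-nq_j}$, which is smooth. Then
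\[
(e_s-e_t)\cdot\nabla Q_n=nu\chi_te^{-nq_t}-nu\chi_se^{-nq_s}+\sum_jue^{-nq_j}(e_s-e_t)\cdot\nabla\chi_j .
\]
After multiplication by $q_s$, the last two terms are uniformly bounded and tend to zero almost everywhere. Hence $I_{st}(Q_n)$ converges to a positive multiple of
\[
\int_{\{q_t=0\}}\pi\,q_s(1+u\ell_s)\chi_t>0 .
\]
Fix a large $n$. Since $I_{st}$ vanishes on constants, a positive affine transformation of $Q_n$ gives $Q^0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:value}}

Let
\begin{equation}\label{eq:primal}
L_\infty=\inf\{\err(Q):Q\in\mathcal Q,\ I_{st}(Q)\ge0\text{ for all }s\ne t\}.
\end{equation}
By Lemma \ref{lem:ic}, $L_N\ge L_\infty$ for every $N$.

For the reverse inequality in the limit, fix $\eta>0$. Mixing a nearly optimal function with $Q^0$ gives $Q\in\mathcal Q$ with $\err(Q)<L_\infty+\eta$ and all constraints strict. Let $\phi_N$ be $Q$ evaluated at the empirical distribution of the $N$ signals. Then $Q_{\phi_N}$ is the Bernstein polynomial of $Q$, which converges to $Q$ uniformly. For large $N$ it therefore satisfies the constraints, and $\phi_N$ is an equilibrium outcome by Lemma \ref{lem:ic}. Thus $L_N\to L_\infty$.

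Problem \eqref{eq:primal} has an affine objective on a convex set, finitely many linear constraints and a strictly feasible point. Under these conditions Lagrange duality \citep[\S8.6]{luenberger} gives
\[
L_\infty=\max_{\lambda\ge0}\ \inf_{Q\in\mathcal Q}\Big\{\err(Q)-\sum\lambda_{st}I_{st}(Q)\Big\}.
\]
By Lemma \ref{lem:div}, the expression in braces equals
\begin{align*}
m\,\E_\mu\Big[\sum_s\ell_s\delta^\lambda_sx_s+(1-2Q)\,\delta^\lambda\cdot x\Big]
&+\int_\Delta|Q-\one_A|\,(\pi+u\dv V^\lambda)\,dq\\
&+\int_{\partial\Delta}|Q-\one_A|\,|V^\lambda\cdot\mathbf n| .
\end{align*}
This is a constant plus the integral of $Q$ against a finite signed measure. Its infimum over $\mathcal Q$ therefore equals its infimum over all Borel maps into $[0,1]$. The three integrals are against mutually singular measures, so each can be minimized pointwise. The minima are $mU(\delta^\lambda)$, $-\int(\pi+u\dv V^\lambda)^-dq$ and $0$. Their sum is $J(\lambda)$. \qed

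\subsection{Estimates for Majority Rule}

Let $k=\lfloor\kappa N\rfloor+1$, and let $Y\sim\mathrm{Beta}(k,N+1-k)$ be independent of $q$, with density $g$. Under the symmetric strategy $\sigma$ and given $q$, alternative $A$ wins with probability $\Pr[Y\le\sigma\cdot q]$, and an agent is pivotal with probability $g(\sigma\cdot q)/N$. The Beta moments and Stirling's formula give
\[
\E(Y-\kappa)^2\le 1/N,\qquad \sup g\le C\sqrt N .
\]
By \eqref{eq:payoff}, the gain from voting for $A$ after signal $s$ is a positive multiple of
\[
G_s(\sigma)=\int\pi\,q_s(u+\ell_s)\,g(\sigma\cdot q)\,dq .
\]

We use the theorem of \citet{hs}. If $\Sigma$ is a nonempty compact convex subset of the cube $[0,1]^S$, then, since $G$ is continuous, some $\sigma\in\Sigma$ satisfies
\begin{equation}\label{eq:vi}
G(\sigma)\cdot(\sigma'-\sigma)\le0\quad\text{for all }\sigma'\in\Sigma .
\end{equation}
If $\Sigma$ contains a neighborhood of $\sigma$ relative to the cube, then \eqref{eq:vi} extends to the whole cube, and $\sigma$ is an equilibrium. In particular, a symmetric equilibrium always exists.

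Let $\nu$ be the law of $q$ with density proportional to $\pi(q)g(\sigma\cdot q)$, and let $D_s=\E_\nu[q_s(u+\ell_s)]$. Thus $D$ is a positive multiple of $G(\sigma)$.

\begin{lemma}\label{lem:piv}
There are $\varepsilon_0\in(0,\frac14]$ and $c_1,C_1>0$, depending only on the environment, with the following property. Let $\sigma=\kappa\one+rv+\xi\in[0,1]^S$ with $r>0$, and suppose that $\varepsilon:=(|\xi|+N^{-1/2})/r\le\varepsilon_0$. Then $\nu$ is well defined, and
\begin{enumerate}
\item[(a)] the error under $\sigma$ is at most $C_1\varepsilon$;
\item[(b)] $\xi\cdot D\le U(\xi)+C_1\varepsilon|\xi|+C_1N^{-1/2}$;
\item[(c)] $v\cdot D\ge\Gamma-C_1|\ell|\varepsilon+c_1/(r\sqrt N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A wrong decision requires $r|v\cdot q|\le|\xi|+|Y-\kappa|$. Since $v\cdot q$ has a bounded density, (a) follows.

Next we compare $\nu$ with $\mu$. Put $\zeta=\xi/r$ and $y=(v+\zeta)\cdot q$, so that $\sigma\cdot q=\kappa+ry$. In the coordinates $(x,y)$,
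\[
q(x,y)=x+\frac{y-\zeta\cdot x}{1+\zeta\cdot d}\,d,\qquad dq=\frac{dx\,dy}{1+\zeta\cdot d}.
\]
Let $f$ be a function on $\Delta$ with supremum norm and Lipschitz constant at most one, and extend $f\pi$ by zero outside $\Delta$. Since $rg(\kappa+ry)$ is the density of $(Y-\kappa)/r$,
\begin{equation}\label{eq:slice}
r\int f\pi\,g(\sigma\cdot q)\,dq=\E\,M_f\Big(\frac{Y-\kappa}r\Big),\qquad
M_f(y)=\int\frac{(f\pi)(q(x,y))}{1+\zeta\cdot d}\,dx .
\end{equation}
Only $x$ in a fixed bounded set contribute, so $|M_f|\le C$. On that set, $|q(x,y)-x|\le C(|y|+|\zeta|)$.

If exactly one of $x$ and $q(x,y)$ lies in $\Delta$, then some coordinate of $x$ is within $C(|y|+|\zeta|)$ of zero. No coordinate vanishes identically on the affine hull of $H$, so such $x$ have measure $O(|y|+|\zeta|)$. For all other $x$, the Lipschitz bound on $f\pi$ applies. Hence
\[
|M_f(y)-m\E_\mu f|\le C(|y|+|\zeta|),
\]
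and \eqref{eq:slice} equals $m\E_\mu f+O(\varepsilon)$. Taking $f=1$ and $\varepsilon_0$ small gives $\int\pi g(\sigma\cdot q)\,dq\ge m/(2r)$. Therefore
\begin{equation}\label{eq:approx}
|\E_\nu f-\E_\mu f|\le C\varepsilon,\qquad
\E_\nu|\sigma\cdot q-\kappa|\le\frac2m\E\Big[|Y-\kappa|\,M_1\Big(\frac{Y-\kappa}r\Big)\Big]\le\frac C{\sqrt N},
\end{equation}
and the density of $\nu$ is at most $Cr\sqrt N$.

For (b), let $z=\sigma\cdot q-\kappa=r\,v\cdot q+\xi\cdot q$. Since $u=\sgn(v\cdot q)$,
\[
u\,\xi\cdot q=uz-|z-\xi\cdot q|\le2|z|-|\xi\cdot q| .
\]
So $\xi\cdot D\le\E_\nu\big[\sum_s\ell_s\xi_sq_s-|\xi\cdot q|\big]+2\E_\nu|z|$. The function in brackets has supremum norm and Lipschitz constant at most $2|\xi|$, and its $\mu$-mean is $U(\xi)$. Now apply \eqref{eq:approx}.

For (c), write $v\cdot D=\E_\nu\big[\sum_sv_s\ell_sq_s\big]+\E_\nu|v\cdot q|$. The first term is at least $\Gamma-C|\ell|\varepsilon$ by \eqref{eq:approx}. The density bound gives $\nu(|v\cdot q|\le\tau)\le Cr\sqrt N\tau$ for all $\tau>0$. Choosing $\tau$ to make this $\frac12$ shows that the second term is at least $c/(r\sqrt N)$.
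\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(i) Given $\sigma\in[0,1]^S$, put $\lambda_{ss^+}=\sigma_s$ and $\lambda_{ss^-}=1-\sigma_s$, omitting diagonal entries, and set all other weights to zero. Then $\delta^\lambda=\sigma-\sigma^*$. Moreover, $|\dv V^\lambda|\le C\pi$ almost everywhere, uniformly in $\sigma$ and $\ell$. Theorem \ref{thm:value} gives $L_N\ge J(\lambda/C)=mU(\sigma-\sigma^*)/C$. Hence $L_N\ge c\Lambda$.

The other bound is the usual two-point testing argument. Fix a compact $K\subset H$ in the relative interior of $\Delta$ with $\mu(K)>0$. For $x\in K$ and small $y>0$, the KL divergence between $x+yd$ and $x-yd$ is at most $Cy^2$. By Pinsker's inequality, any outcome rule has $|Q_\phi(x+yd)-Q_\phi(x-yd)|\le\frac12$ when $y\le c/\sqrt N$. The errors at these two points then sum to at least $\frac12$. Integrating over $x$ and $y$ gives $L_N\ge c/\sqrt N$. Averaging the two bounds proves (i).

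\medskip\noindent
(ii) Necessity follows from (i). Conversely, let $\ell\in\mathcal C$ and $\lambda\ge0$. We have $\delta^\lambda_s\le0$ if $\sigma_s^*=1$, and $\delta_s^\lambda\ge0$ if $\sigma_s^*=0$. So $\sigma^*+\eta\delta^\lambda$ is in the cube for small $\eta>0$. Since $U$ is positively homogeneous, $U(\delta^\lambda)\le0$. Thus $J(\lambda)\le0$ for all $\lambda$, and Theorem \ref{thm:value} gives $L_N\to0$.

\medskip\noindent
(iii) Since $\ell$ is interior and every $\bar x_s$ is positive, there is $\eta>0$ such that the slant $\big(\ell_s+\eta\xi_s/(\bar x_s|\xi|)\big)_s$ belongs to $\mathcal C$ for all $\xi\ne0$. Hence $U(\xi)\le-\eta|\xi|$ whenever $\sigma^*+\xi$ is in the cube.

Let $R=3C_1/\eta$, and let $\Sigma$ be the part of the cube within distance $R/\sqrt N$ of $\sigma^*$. Take $\sigma=\sigma^*+\xi$ satisfying \eqref{eq:vi}. The choice $\sigma'=\sigma^*$ gives $\xi\cdot D\ge0$. For large $N$, Lemma \ref{lem:piv}(b) with $r=1$ then yields
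\[
0\le-\tfrac\eta2|\xi|+C_1N^{-1/2}.
\]
So $|\xi|<R/\sqrt N$, and $\sigma$ is an equilibrium. Its error is $O(N^{-1/2})$ by Lemma \ref{lem:piv}(a), and (i) supplies the lower bound. \qed

\subsection{Proof of Theorem \ref{thm:finite}}

The lower bound follows from Theorem \ref{thm:main}(i) and $\Lambda\ge\Gamma^-$. For the upper bound, put $h=\Gamma^-+N^{-1/2}$. It suffices to treat $h\le h_0$ for a small constant $h_0$, since otherwise any equilibrium has error at most $h/h_0$.

The support of $\mu$ spans $v^\perp$. So there is $\gamma>0$ with $\E_\mu|\xi\cdot x|\ge\gamma|\xi|$ for all $\xi\perp v$. Set
\[
R=\frac{3C_1}\gamma,\quad C_2=1+\frac{|v|}{1-\kappa},\quad c_2=\frac{\min(1,c_1)}2,\quad
\ell_0=\min\Big\{\frac{c_1}{4C_1(R+1)},\frac\gamma{4C_2}\Big\}.
\]
Let $r_0=c_2/(h\sqrt N)\le\frac12$ and $\bar\varepsilon=(C_2R+1)h/c_2$. Choose $h_0$ so that $h\le h_0$ implies
\[
\bar\varepsilon\le\min\{\varepsilon_0,\gamma/(4C_1C_2)\},\qquad Rh<\tfrac12\min(\kappa,1-\kappa).
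\]
Consider the compact convex set
\[
\Sigma=\big\{\kappa\one+rv+\xi\in[0,1]^S:\ r\ge r_0,\ \xi\perp v,\ |\xi|\le R/\sqrt N\big\}.
\]
It contains $\sigma^*$, and $\varepsilon\le\bar\varepsilon$ throughout it. Take $\sigma=\kappa\one+rv+\xi\in\Sigma$ satisfying \eqref{eq:vi}. We show that neither the constraint on $r$ nor the constraint on $|\xi|$ binds.

\medskip\noindent
\emph{Step 1: $r>r_0$.} Suppose that $r=r_0$. Then $1/(r\sqrt N)=h/c_2$ and $\varepsilon\le(R+1)h/c_2$. Lemma \ref{lem:piv}(c) gives
\[
v\cdot D\ge-h+\big(c_1-C_1\ell_0(R+1)\big)\frac h{c_2}\ge\frac h2>0 .
\]
Since $r\le\frac12$ and $|\xi|\le Rh$, the strategy $\sigma$ is interior to the cube. So $\sigma+\eta v\in\Sigma$ for small $\eta>0$, contradicting \eqref{eq:vi}.

\medskip\noindent
\emph{Step 2: $|\xi|<R/\sqrt N$.} Let $r'=\min(r,1)$, $\sigma'=\kappa\one+r'v\in\Sigma$, and $\xi'=\sigma-\sigma'=(r-r')v+\xi$. The constraint $\sigma_{s^+}\le1$ gives $(r-1)(1-\kappa)\le|\xi|$, so $|\xi'|\le C_2|\xi|$. On $H$ we have $\xi'\cdot x=\xi\cdot x$. Therefore $U(\xi')\le(\ell_0C_2-\gamma)|\xi|$.

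Apply Lemma \ref{lem:piv}(b) to the representation $\sigma=\kappa\one+r'v+\xi'$, for which again $\varepsilon\le\bar\varepsilon$. Together with \eqref{eq:vi}, it gives
\[
0\le\xi'\cdot D\le(\ell_0C_2+C_1C_2\bar\varepsilon-\gamma)|\xi|+\frac{C_1}{\sqrt N}\le-\frac\gamma2|\xi|+\frac{C_1}{\sqrt N}.
\]
Hence $|\xi|\le2C_1/(\gamma\sqrt N)<R/\sqrt N$.

\medskip
It follows that $\sigma$ is an equilibrium. By Lemma \ref{lem:piv}(a), its error is at most $C_1\bar\varepsilon\le Ch$. \qed

\section{Results from Section \ref{sec:motives}}

We first verify the claims about regularity. With two signals, the signal with score $1$ has probability above $\kappa$ in state $A$ and below $\kappa$ in state $B$, so it makes $A$ more likely.

Under the uniform prior, $q$ is a normalized vector of independent exponential variables. The posterior after $s$ is obtained by adding one more exponential variable to coordinate $s$. It is therefore the law of $(1-T)q+Te_s$, where $T\sim\mathrm{Beta}(1,|S|)$ is independent of $q$. Thus $p_s=\Pr[v\cdot q>-Tv_s/(1-T)]$, and $p_s-\Pr[\theta=A]$ has the sign of $v_s$.

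\subsection{Proof of Proposition \ref{prop:partisan}}

Let $p=\Pr[\theta=A]$. A camp with weight zero contributes nothing to $\Gamma$. In a camp with positive weight, \eqref{eq:slant} gives $\ell_s=f(p_s)$ for a strictly decreasing $f$. Because $\sum\bar x_sv_s=0$ over the camp, its contribution to $\Gamma$ is
\[
\sum_s\bar x_sv_s\big(f(p_s)-f(p)\big).
\]
By regularity, every term with $v_s\ne0$ is negative. So $\Gamma<0$, and Theorem \ref{thm:main}(i) applies.

With a common weight $w\to0$, the slant is $w/(2p_s)+O(w^2)$ or $-w/(2(1-p_s))+O(w^2)$. Both leading terms strictly decrease in $p_s$. The same argument therefore shows that $-\Gamma/w$ has a positive limit, and Theorem \ref{thm:finite} gives the last claim. \qed

\subsection{Proof of Proposition \ref{prop:confirm}}

By regularity, $\sgn\ell_s=\sgn v_s$. Thus $\Gamma>0$, and (i) follows from Theorem \ref{thm:finite}.

If all scores are $0$ or $1$, this sign pattern gives $\ell_s(\sigma_s-\sigma_s^*)\le0$ for all $s$ and $\sigma$. So $\ell\in\mathcal C$. The sign pattern holds on an open set, and (ii) follows from Theorem \ref{thm:main}(iii).

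For (iii), $\sigma^*+\eta(e_s-e_t)$ is in the cube for small $\eta>0$. As $w\to1$, we have $\ell_s\to1$ and $\ell_t\to-1$, so
\[
U(e_s-e_t)\to\E_\mu\big[x_s+x_t-|x_s-x_t|\big]=2\E_\mu\min(x_s,x_t)>0 .
\]
Hence $\Lambda>0$ for $w$ close to $1$. \qed

\subsection{Proof of Proposition \ref{prop:laplace}}

Identify $q$ with $q_a\in[0,1]$. Here $p_a=\frac34$ and $p_b=\frac14$, so $\ell_a=2w/(3-w)$ and $\ell_b=2w/(1+w)$. Let $\alpha=\int_0^{1/2}Q$ and $\beta=\int_{1/2}^1(1-Q)$, so that $\err(Q)=\alpha+\beta$. Integration by parts gives
\begin{align*}
I_{ab}&=\tfrac12(1+\ell_a)-Q(\tfrac12)+(1-\ell_a)\alpha+(1+\ell_a)\big(\beta-1+Q(1)\big),\\
I_{ba}&=Q(\tfrac12)-\tfrac12(1+\ell_b)+(1-\ell_b)\big(\alpha-Q(0)\big)+(1+\ell_b)\beta .
\end{align*}
Adding these,
\begin{align}
(2-\ell_a-\ell_b)\alpha+(2+\ell_a+\ell_b)\beta={}&\tfrac12(\ell_b-\ell_a)+I_{ab}+I_{ba}\notag\\
&+(1-\ell_b)Q(0)+(1+\ell_a)(1-Q(1)).\label{eq:laplace}
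\end{align}
Every $Q$ that is feasible in \eqref{eq:primal} therefore has
\[
\alpha+\beta\ge\beta^*:=\frac{\ell_b-\ell_a}{2(2+\ell_a+\ell_b)}=\frac{w(1-w)}{3+6w-w^2}.
\]
Conversely, for any small $\alpha>0$ there is $Q\in\mathcal Q$ with that value of $\alpha$ and with
\[
\beta=\beta^*,\qquad Q(0)=0,\qquad Q(1)=1,\qquad Q(\tfrac12)=\frac{(1+\ell_a)(1+\ell_b)}{2+\ell_a+\ell_b}\in(0,1).
\]
It has $I_{ab}=(1-\ell_a)\alpha>0$ and $I_{ba}=(1-\ell_b)\alpha>0$. So $L_\infty=\beta^*$, and the first claim follows from the proof of Theorem \ref{thm:value}.

For majority rule, fix a small $w$ and take the equilibrium built in the proof of Theorem \ref{thm:finite}. Its error lies between $\beta^*$ and $C_1(R+1)/(r\sqrt N)$, so $r\to0$ as $N\to\infty$. For large $N$ both types therefore mix, and $I_{ab}=I_{ba}=0$. Since $|\xi|\le r/4$, Chebyshev's inequality bounds both $Q(0)$ and $1-Q(1)$ by
\[
\Pr\big[|Y-\tfrac12|\ge r/4\big]\le\frac{16}{r^2N}\le\frac{16h^2}{c_2^2}.
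\]
As $N\to\infty$, $h\to\Gamma^-=O(w)$. Equation \eqref{eq:laplace} now gives
\[
\limsup_N(\alpha+\beta)\le\tfrac14(\ell_b-\ell_a)+O(w^2)=\tfrac w3+O(w^2).
\]
This matches the lower bound $\beta^*=w/3+O(w^2)$. \qed

\medskip
For the comparison in the introduction, $N=2j-1$ sincere Bayesian jurors err with probability $\E|Y-\frac12|=\frac12\binom{2j}j4^{-j}$. At $N=253$ this is below $0.02504$, whereas $\beta^*>0.02506$ at $w=0.1$.

\subsection{Proof of Proposition \ref{prop:finitestates}}

Suppose that the error tends to zero along some sequence of population sizes, quotas and symmetric equilibria. Let $Q(q)$ be the probability that $A$ wins, viewed as a function on $[0,1]$. Then $Q(q^+)\to1$ and $Q(q^-)\to0$, so eventually $\sigma_a>\sigma_b$. The derivative $Q'$ is a multiple of a Beta density evaluated at $\sigma_b+(\sigma_a-\sigma_b)q$. It is therefore positive and log-concave on $(0,1)$.

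Fix a support point $q>q^+$. By the mean value theorem, there are eventually points $z\in(q^-,q^+)$ and $z'\in(q^+,(q^++q)/2)$ with $Q'(z)\ge\frac12$ and $Q'(z')\to0$. Log-concavity gives $Q'(q^+)\ge Q'(z')$ and $Q'(q)/Q'(z')\to0$. Hence $Q'(q)/Q'(q^+)\to0$. Symmetrically, $Q'(q)/Q'(q^-)\to0$ for each support point $q<q^-$.

Let $\sum_A$ and $\sum_B$ denote sums over the support points in each state, weighted by prior probability times $Q'(q)$. Type $a$ weakly prefers to vote for $A$, and type $b$ weakly prefers to vote for $B$. Thus
\[
\rho_a\sum\nolimits_Aq\ge\sum\nolimits_Bq,\qquad \rho_b\sum\nolimits_A(1-q)\le\sum\nolimits_B(1-q).
\]
It follows that
\[
\frac{\rho_b}{\rho_a}\le\frac{\sum_Aq}{\sum_A(1-q)}\cdot\frac{\sum_B(1-q)}{\sum_Bq}\longrightarrow\frac{q^+(1-q^-)}{q^-(1-q^+)},
\]
which contradicts the hypothesis. \qed

\end{document}
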